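\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Perm}{\mathfrak{P}}
\newcommand{\cD}{\overline{\Delta}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Generic IETs with arbitrary combinatorics]{Generic infinite-type interval exchange transformations with arbitrary combinatorics}
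\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study infinite-type IETs whose top and bottom intervals are arranged according to two arbitrary total orders. We construct one dense $G_\delta$ subset of the $\ell^1$-simplex of lengths on which, for all irreducible permutations simultaneously, the IET is minimal, uniquely ergodic, of rank one and, except for rotations, weakly mixing. Fougeron and Schmidhuber had obtained generic unique ergodicity for proper tail-reversing permutations. We also give an almost-everywhere version. Finally, among proper irreducible permutations, we characterize those for which the generic IET has every generic property of measure-preserving transformations: they are the ones containing arbitrarily long alternations.
\end{abstract}

\maketitle

\section{Introduction}

If we cut the unit interval into countably many pieces and reassemble them in another order, we obtain an \textit{interval exchange transformation} (IET). It is of \textit{finite-type} or of \textit{infinite-type} according to the number of pieces. An infinite-type IET $T_{(\Pi,\lambda)}$ is determined by a length vector $\lambda$ in the simplex
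\[
\Delta=\Big\{\lambda\in\R_{>0}^{\N}\ \Big|\ \sum_{\alpha}\lambda_\alpha=1\Big\},
\]
which carries the $\ell^1$-topology, and by a \textit{permutation} $\Pi=(<_t,<_b)$. The latter is a pair of total orders on $\N$, which give the positions of the pieces before and after the exchange.

The simplest example is the \textit{inverse permutation}, where $<_t$ is the usual order and $<_b$ is its opposite. Assembling finitely many single intervals and copies of this example gives the \textit{tail-reversing} permutations of \cite{FS}. General permutations are much less structured. The orders may be dense, the singularities may form a Cantor set, and every aperiodic measure-preserving transformation occurs for some $\Pi$ and $\lambda$ \cite{AOW}.

The aim of this paper is to describe the dynamics of $T_{(\Pi,\lambda)}$ for generic $\lambda$ without restricting the combinatorics.

\subsection*{Relation to previous works}
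For an irreducible finite-type permutation, unique ergodicity is topologically generic by Keane--Rauzy \cite{KR}, and holds almost everywhere by Masur \cite{Ma} and Veech \cite{Ve82}. Outside of rotations, weak mixing holds almost everywhere by Avila--Forni \cite{AF}. In infinite type, even Keane's minimality criterion fails \cite{DHV}.

The closest result to ours is Theorem B of Fougeron--Schmidhuber \cite{FS}. It states that for each proper, irreducible, tail-reversing permutation, the uniquely ergodic length vectors contain a dense $G_\delta$ subset of $\Delta$. Its proof rests on an extension of Rauzy--Veech induction. Earlier, M\'alaga Sabogal--Troubetzkoy \cite{MT} proved generic unique ergodicity for staircases and wind-tree models. From both works we take the idea of approximating by finite-type systems, but we use no renormalization.

In another direction, Chaika--Davis \cite{CD} showed that a generic measure-preserving transformation is not isomorphic to a finite-type IET. Ryzhikov \cite{Ry} strengthened this to disjointness from ergodic finite-type IETs, and proved non-isomorphism with the members of any compact family of zero-entropy transformations. Results transferring generic properties from one space of dynamical systems to another go back to Glasner--King \cite{GK}.

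\subsection{Content of the paper}
We call $\Pi$ \textit{irreducible} if $\varnothing$ and $\N$ are the only common initial segments of its two orders. We call it a \textit{rotation} if $<_b$ is obtained from $<_t$ by moving a nontrivial initial segment to the end. Our main result is the following.

\begin{theoremA}
There is a dense $G_\delta$ set $\cG\subset\Delta$ such that, for every $\lambda\in\cG$ and every irreducible permutation $\Pi$, the IET $T_{(\Pi,\lambda)}$ has no connections and is minimal, uniquely ergodic and of rank one. It is weakly mixing unless $\Pi$ is a rotation.
\end{theoremA}

Both conditions on $\Pi$ are necessary: a reducible permutation leaves a subinterval invariant, and a rotation gives a circle rotation. Note also the order of the quantifiers. There are uncountably many irreducible permutations, and the same set $\cG$ works for all of them.

The set $\cG$ is also large for suitable measures. This gives a form of the Masur--Veech and Avila--Forni theorems which holds for all irreducible permutations at once.

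\begin{theoremB}
For $a$ in a dense $G_\delta$ subset of $\Delta$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $u_1,u_2,\dots$ are independent and uniform in $(0,1)$, then the normalization of $(a_nu_n)_{n\in\N}$ belongs to $\cG$ almost surely.
\item For every $N$ and Lebesgue-almost every $(\lambda_1,\dots,\lambda_N)\in\R_{>0}^N$, the normalization of $(\lambda_1,\dots,\lambda_N,a_{N+1},a_{N+2},\dots)$ belongs to $\cG$.
\end{enumerate}
\end{theoremB}

Some condition on $a$ is needed (Remark \ref{rem:decay}). Our proof does not give an explicit rate of decay.

Weak mixing and rank one are generic in the group $\Aut$ of all measure-preserving automorphisms of $[0,1]$. One may therefore ask whether the generic IET has \textit{every} generic property of $\Aut$. The answer depends on the following pattern, familiar from the theory of permutation classes \cite{HV}. A \textit{top alternation of length $n$} is a family of letters with
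\[
\alpha_1<_t\beta_1<_t\dots<_t\alpha_n<_t\beta_n
\qquad\text{and}\qquad
\alpha_i<_b\beta_j\ \text{ for all } i,j.
\]
An \textit{alternation} is such a family, or one with the roles of the two orders exchanged. We say that $\Pi$ has \textit{finite diameter} if the graph joining two letters whenever the orders disagree on them has finite diameter. This holds for every proper irreducible permutation (Lemma \ref{lem:graph}).

\begin{theoremC}
Let $\Pi$ be an irreducible permutation of finite diameter.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\Pi$ contains arbitrarily long alternations. Then a conjugacy-invariant set $\mathcal P\subset\Aut$ with the Baire property is residual if and only if $\{\lambda\mid T_{(\Pi,\lambda)}\in\mathcal P\}$ is residual in $\Delta$. Moreover, a generic automorphism is isomorphic to $T_{(\Pi,\lambda)}$ for a dense set of $\lambda\in\cG$.
\item Suppose that the alternations of $\Pi$ have bounded length. Then every $T_{(\Pi,\lambda)}$ has zero entropy, and a generic automorphism is disjoint from all of them.
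\end{enumerate}
\end{theoremC}

Tail-reversing permutations fall under (ii). An example for (i) is the usual order on top together with
\[
\dots<_b6<_b4<_b2<_b\dots<_b5<_b3<_b1 .
\]
For this permutation the generic IET has roots of all orders \cite{Ki}, embeds in a flow \cite{RS} and is not isomorphic to its inverse \cite{dJ}. Conversely, a generic automorphism has a uniquely ergodic model with exactly these combinatorics.

Part (ii) holds for any diameter. Part (i) does not, as we show in Section \ref{sec:example}, and we do not know a combinatorial criterion which covers all permutations of infinite diameter.

\section{Preliminaries}

We first express irreducibility in terms of a graph. We then define the IETs, describe their dependence on the parameters and collect the known results that we use.

\subsection{Permutations}
We refer to the elements of $\N$ as \textit{letters}. The set $\Perm$ of all permutations is compact and metrizable for the topology in which two permutations are close if they agree on a large finite set. Irreducibility and rotations are defined in the same way for the restriction of $\Pi$ to a set of letters.

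\subsubsection{The crossing graph}
Two letters \textit{cross} if $<_t$ and $<_b$ order them differently. A set of letters is \textit{connected} if it spans a connected subgraph of the resulting graph. We call $\Pi$ \textit{proper} if at least one of its orders has a least element and at least one has a greatest element.

\begin{lem}\label{lem:graph}
Let $\Pi$ be a permutation.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is connected and $\gamma\notin F$ crosses no letter of $F$, then $\gamma$ precedes $F$ in both orders or follows $F$ in both orders.
\item A set of letters is connected if and only if the restriction of $\Pi$ to it is irreducible.
\item If $\Pi$ is irreducible, then $\N$ is an increasing union of finite connected sets $F_n$. If $\Pi$ is not a rotation, then for large $n$ no connected set containing $F_n$ is a rotation.
\item If $\Pi$ is proper and irreducible, it has finite diameter.
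\end{enumerate}
\end{lem}

\begin{proof}
(i) Each letter of $F$ precedes $\gamma$ in both orders or follows it in both. Letters of different kinds do not cross, so only one kind occurs.

(ii) No edge leaves a common initial segment. Conversely, let $C$ be a component of the given set and let $L$ consist of the other letters of the set which precede $C$. By (i), both $L$ and $L\cup C$ are common initial segments. Irreducibility forces $C$ to be the whole set.

(iii) The first claim holds in any countable connected graph. The splitting of a rotation into two segments is unique, and it restricts to such a splitting on every connected subset with at least two letters. Hence if infinitely many $F_n$ were contained in rotations, their splittings would be compatible and $\Pi$ would be a rotation.

(iv) Choose a finite connected set $F$ containing the least and the greatest element in question. By (i), every letter outside $F$ crosses a letter of $F$.
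\end{proof}

\subsubsection{Tail-reversing permutations}\label{sec:tail}
In a tail-reversing permutation, the letters form finitely many \textit{groups}. Each group is convex for both orders, and the two orders are opposite on it. All letters of a group cross each other, so a common initial segment is a union of groups. Hence the proper irreducible permutations of \cite{FS} are proper and irreducible in our sense. In an alternation the letters $\alpha_i$ lie in different groups, so its length is at most the number of groups.

\subsection{Interval exchange transformations}
It is convenient to allow zero lengths. We write $\cD$ for the complete metric space of non-negative sequences with sum one, in which $\Delta$ is a dense $G_\delta$. We set $\lambda(F)=\sum_{\alpha\in F}\lambda_\alpha$, and we denote by $\Delta_N$ the simplex of vectors with support $\{1,\dots,N\}$.

\subsubsection{Definition}
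For $(\Pi,\lambda)\in\Perm\times\cD$, let
\[
l^t_\alpha=\sum_{\beta<_t\alpha}\lambda_\beta,\qquad
I^t_\alpha=(l^t_\alpha,\,l^t_\alpha+\lambda_\alpha),\qquad
D^t=\bigsqcup_\alpha I^t_\alpha ,
\]
and define $l^b_\alpha$, $I^b_\alpha$ and $D^b$ similarly. The sets $D^t,D^b\subset(0,1)$ are open and have full measure. The IET $T=T_{(\Pi,\lambda)}\colon D^t\to D^b$ translates each $I^t_\alpha$ onto $I^b_\alpha$.

\subsubsection{Orbits and measures}
The \textit{orbit} of $x\in(0,1)$ consists of the points $T^nx$, $n\in\Z$, which are defined. A \textit{connection} is a finite orbit, and $T$ is \textit{minimal} if every infinite orbit is dense. A Borel measure $\mu$ on $(0,1)$ is \textit{invariant} if $\mu(TY)=\mu(Y)$ for all Borel sets $Y\subset D^t$. We do not assume that $\mu$ vanishes on the singularities. The map $T$ is \textit{uniquely ergodic} if Lebesgue measure is the only invariant probability measure. It has \textit{rank one} if every finite partition can be approximated arbitrarily well by unions of levels of a single Rokhlin tower.

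\subsubsection{Dependence on the parameters}
The group $\Aut$ is Polish for the weak topology, which is induced by the metric $d(R,R')=\int_0^1|R-R'|$. The metric $d(R,R')+d(R^{-1},R'^{-1})$ is complete.

\begin{lem}\label{lem:cont}
The functions $l^t_\alpha$ and $l^b_\alpha$ are continuous on $\Perm\times\cD$. For each $n\in\Z$, the point $T^n_{(\Pi,\lambda)}x$ is defined on an open set of triples $(\Pi,\lambda,x)$ and is continuous there. The map $(\Pi,\lambda)\mapsto T_{(\Pi,\lambda)}\in\Aut$ is continuous.
\end{lem}

\begin{proof}
Restricting the sum $l^t_\alpha$ to $\beta\le N$ gives a continuous function, with error at most $\sum_{\beta>N}\lambda_\beta$. Near a given parameter this error is uniformly small when $N$ is large. The same holds for $l^b_\alpha$. This proves the first claim, and the second follows. The third is then a consequence of dominated convergence.
\end{proof}

\subsection{Known results}
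We use the following facts about finite-type IETs and about $\Aut$.

\begin{thm}[\cite{Ke,Ma,Ve82,Ve84,AF}]\label{thm:finite}
Fix an irreducible permutation on a finite set of at least two letters. For Lebesgue-almost every length vector, the IET has no connections, all its infinite forward or backward orbits are dense, and it is uniquely ergodic and of rank one. It is moreover weakly mixing if the permutation is not a rotation.
\end{thm}

We call a finitely supported $\lambda\in\cD$ \textit{typical} if these conclusions hold for $\lambda|_E$, for every $E\subset\supp\lambda$ with $|E|\ge2$ and every irreducible permutation on $E$. These are finitely many conditions, so almost every vector of $\Delta_N$ is typical.

\begin{thm}[\cite{Ha}]\label{thm:halmos}
The conjugacy class of an aperiodic automorphism is dense in $\Aut$. Every non-empty open subset of $\Aut$ contains, for arbitrarily large $r$, an automorphism which permutes the $2^r$ dyadic intervals of length $2^{-r}$ in a single cycle, by translations.
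\end{thm}

Since there is a dense conjugacy class, every conjugacy-invariant set with the Baire property is meagre or residual \cite[Theorem 8.46]{Kec}.

\section{Genericity for all permutations}

In this section we prove Theorems A and B. We express each property through countably many open conditions on the pair $(\Pi,\lambda)$ and verify them at typical vectors. Compactness of $\Perm$ then removes the dependence on $\Pi$.

\subsection{Tests}
The restriction of an irreducible permutation to a finite set is often reducible. We therefore need conditions which hold as soon as one component carries most of the length.

\begin{defs}
A \textit{test} is a pair $(O,\eta)$, with $O\subset\Perm\times\cD$ open and $\eta>0$, such that $(\Pi,\lambda)\in O$ whenever
\begin{equation}\label{eq:test}
\begin{gathered}
\lambda\text{ is typical, and }\supp\lambda\text{ contains a connected set }F\\
\text{with }|F|\ge2\text{ and }\lambda(F)\ge1-\eta.
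\end{gathered}
\end{equation}
For a \textit{non-rotation test} we require this only when $F$ is not a rotation.
\end{defs}

In the situation \eqref{eq:test}, let $E$ be the component of $\supp\lambda$ containing $F$. By Lemma \ref{lem:graph}(i), the top and the bottom intervals of $E$ fill the same open interval $I_E$, up to finitely many points. This interval has length at least $1-\eta$, so it contains $(\eta,1-\eta)$. The restriction of $T$ to $I_E$ satisfies the conclusions of Theorem \ref{thm:finite}.

\begin{prop}\label{prop:tests}
There is a countable family of tests and non-rotation tests with the following property. If $(\Pi,\lambda)$ lies in the open sets of all the tests, then $T_{(\Pi,\lambda)}$ has no connections and is minimal, uniquely ergodic and of rank one. If it lies in the open sets of all the non-rotation tests, then $T_{(\Pi,\lambda)}$ is weakly mixing.
\end{prop}

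\begin{proof}
\textbf{Minimality.} Let $0<\delta<1/2$ be rational and let $J\subset[\delta,1-\delta]$ be an open interval with rational endpoints. Let $O$ be the set of parameters for which the orbit of every $x\in[\delta,1-\delta]$ meets $J$. It is open by Lemma \ref{lem:cont} and compactness of $[\delta,1-\delta]$. Under \eqref{eq:test} with $\eta=\delta/2$, we have $[\delta,1-\delta]\subset I_E$, and every orbit in $I_E$ is dense in $I_E$. So $(O,\eta)$ is a test. If all these conditions hold, every orbit in $(0,1)$ is dense, and in particular infinite.

\textbf{Unique ergodicity.} We use the classical duality between invariant measures and coboundaries. Let $\phi\in C_c(0,1)$ have zero mean and let $\epsilon>0$. Let $O$ be the set of parameters for which there is $\psi\in C_c(D^b)$ with
\[
\|\phi-(\psi\circ T-\psi)\|_\infty<\epsilon ,
\]
where $\psi$ and $\psi\circ T$ are extended by zero. Such a $\psi$ is a finite sum of functions $\psi_\alpha\in C_c(I^b_\alpha)$. For nearby parameters the support of $\psi_\alpha$ is still contained in $I^b_\alpha$, and
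\[
\psi\circ T=\sum_\alpha\psi_\alpha(\,\cdot+l^b_\alpha-l^t_\alpha)
\]
varies continuously in the uniform norm. Hence $O$ is open.

Choose $\eta$ with $\supp\phi\subset(\eta,1-\eta)$ and assume \eqref{eq:test}. Let $\nu$ be a finite signed measure on $I_E$ which annihilates $\psi\circ T-\psi$ for all $\psi\in C_c(D^b\cap I_E)$. Then $T$ maps $\nu|_{D^t}$ to $\nu|_{D^b}$. As $T$ is a bijection from $D^t$ to $D^b$, the positive and negative parts of $\nu$ are invariant as well. They have no atoms, because the mass of a point is constant along orbits and all orbits in $I_E$ are infinite. By unique ergodicity on $I_E$, the measure $\nu$ is a multiple of Lebesgue measure, so $\int\phi\,d\nu=0$. The Hahn--Banach theorem in $C_0(I_E)$ now shows that $\phi$ is a uniform limit of functions $\psi\circ T-\psi$. Thus $(O,\eta)$ is a test.

We let $\epsilon$ be rational and $\phi$ range over a countable, uniformly dense set of zero-mean functions in $C_c(0,1)$. If all these conditions hold, an invariant probability measure annihilates every zero-mean function in $C_c(0,1)$. It is therefore Lebesgue measure.

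\textbf{Rank one.} For $k\in\N$ and rational $\epsilon>0$, let $O$ be the set of parameters admitting a tower $B,TB,\dots,T^{h-1}B$ such that every dyadic interval of length $2^{-k}$ differs from a union of levels by a set of measure less than $\epsilon$. If $T'$ is close to $T$ in $\Aut$, then $B\setminus\bigcup_{0<i<h}T'^iB$ is the base of a tower for $T'$ whose levels are close to the previous ones. So $O$ is open. Using a tower inside $I_E$, we see that $(O,\epsilon/2)$ is a test. Together these conditions give rank one.

\textbf{Weak mixing.} Let $f$ range over a countable $L^2$-dense set of complex zero-mean functions with $\|f\|_\infty\le1$, and let $\epsilon\in(0,1)$ be rational. Let $O$ be the open set of parameters such that $|\langle f\circ T^n,f\rangle|<\epsilon$ for some $n\ge1$. Assume \eqref{eq:test} with $\eta=\epsilon/3$, and that $F$ is not a rotation. Then $T$ is weakly mixing on $I_E$, so
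\[
\liminf_{n\to\infty}|\langle f\circ T^n,f\rangle|
\le\frac{\big|\int_{I_E}f\big|^2}{|I_E|}+\eta
\le\frac{\eta^2}{1-\eta}+\eta<\epsilon .
\]
Hence $(O,\eta)$ is a non-rotation test. If $T$ is not weakly mixing, it has a non-zero eigenfunction $g$ of zero mean with $\|g\|_\infty\le1$. Then $|\langle g\circ T^n,g\rangle|=\|g\|_2^2$ for all $n$, and the condition fails for $f$ close to $g$ and $\epsilon$ small.
\end{proof}

\subsection{Proof of Theorem A}\label{sec:proofA}
Let $(O,\eta)$ belong to the family of Proposition \ref{prop:tests}, and let $F$ be a finite set of at least two letters. Let $\Perm_F$ be the set of permutations for which $F$ is connected; in the case of a non-rotation test we also ask that $F$ is not a rotation. This set is compact, since membership depends only on the restriction to $F$. Therefore
\begin{equation}\label{eq:V}
V=\{\lambda\in\cD\mid\lambda(F)<1-\eta\}\ \cup\ \{\lambda\in\cD\mid\Perm_F\times\{\lambda\}\subset O\}
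\end{equation}
is open. By the definition of a test, $V$ contains every typical vector of $\Delta_N$ for $N\ge\max F$. In particular it is dense. We define $\cG$ as the intersection of $\Delta$ with these countably many sets $V$. It is a dense $G_\delta$ set by Baire's theorem.

Let $\lambda\in\cG$, let $\Pi$ be irreducible, and let $(O,\eta)$ be one of the tests. By Lemma \ref{lem:graph}(iii) there is $F$ with $\Pi\in\Perm_F$ and $\lambda(F)\ge1-\eta$. Hence $(\Pi,\lambda)\in O$. If $\Pi$ is not a rotation, the same argument applies to the non-rotation tests. Proposition \ref{prop:tests} concludes the proof. \qed

\subsection{Proof of Theorem B}
For $a\in\cD$ and a bounded positive sequence $u$, we write $a*u$ for the normalization of $(a_nu_n)_n$.

\begin{prop}\label{prop:measure}
Let $\mathbf m$ be a Borel probability measure on $\R_{>0}^\N$ carried by the bounded sequences. For $a$ in a dense $G_\delta$ subset of $\Delta$, we have $a*u\in\cG$ for $\mathbf m$-almost every $u$.
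\end{prop}

\begin{proof}
Let $V$ be one of the sets \eqref{eq:V} and put $\Psi(a)=\mathbf m\{u\mid a*u\in V\}$. For each $u$ the map $a\mapsto a*u$ is continuous, so $\Psi$ is lower semicontinuous by Fatou's lemma. This map also restricts to a diffeomorphism of $\Delta_N$. For large $N$ the set $V$ has full measure in $\Delta_N$, so by Fubini's theorem $\Psi=1$ almost everywhere on $\Delta_N$. Hence $\{\Psi>1-1/k\}$ is open and dense in $\cD$ for each $k$. We intersect these sets over all $k$ and $V$, and with $\Delta$.
\end{proof}

For part (i) of Theorem B we take for $\mathbf m$ the product of uniform measures. For part (ii) we let $u_1,\dots,u_N$ be independent exponential variables and $u_n=1$ for $n>N$. Intersecting the resulting countably many $G_\delta$ sets proves the theorem. \qed

\begin{rem}\label{rem:decay}
Part (i) fails for $a_n$ proportional to $n^{-2}$. Indeed, for $\lambda=a*u$ there is almost surely $n_0\ge2$ such that $\lambda_n\le\sum_{k>n}\lambda_k$ for all $n\ge n_0$. The greedy algorithm then gives $\lambda_{n_0}=\lambda(S)$ for some $S\subset\{k>n_0\}$. Let $Z$ be the non-empty set of remaining letters. Arrange the letters as $n_0,Z,S$ on top and as $S,Z,n_0$ at the bottom, with the usual order inside $Z$ and $S$. This permutation is irreducible, since $n_0$ crosses every other letter. The IET fixes the intervals labelled by $Z$, so $\lambda\notin\cG$.
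\end{rem}

\section{Cyclic models}

We now prepare the proof of Theorem C(i), for a fixed permutation $\Pi$. We first construct periodic IETs of prime period. We then show that an alternation allows us to concatenate two towers of coprime heights in an arbitrary order.

\subsection{Models of prime period}
We describe periodic IETs by finite ordered sets.

\begin{defs}
A \textit{cyclic model} is a finite totally ordered set $X$, together with a permutation $\sigma$ of $X$ consisting of one cycle and a labelling $\ell\colon X\to\N$, such that
\begin{enumerate}[label=(M\arabic*)]
\item the \textit{label} $\ell(x)$ is a non-decreasing function of $x$ for $<_t$,
\item the \textit{bottom label} $\ell(\sigma^{-1}x)$ is a non-decreasing function of $x$ for $<_b$,
\item $\sigma$ is increasing on each set $\ell^{-1}(\gamma)$.
\end{enumerate}
Its \textit{period} is $q=|X|$, and its length vector is $\lambda^X=(|\ell^{-1}(\gamma)|/q)_\gamma$.
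\end{defs}

If $x$ is the $r$-th point of $X$, we set $J(x)=(\frac{r-1}{q},\frac rq)$. By (M1)--(M3), the IET $T_{(\Pi,\lambda^X)}$ translates $J(x)$ onto $J(\sigma x)$.

If $y$ immediately precedes $x$ in $X$, we call the integer $0<m<q$ with $y=\sigma^mx$ a \textit{spacing} of $X$. The period and the spacings have no common divisor $e>1$. Otherwise, the position along the cycle would be constant modulo $e$ on all of $X$.

\subsubsection{Twisting}
The next operation replaces the cycle by $k$ parallel copies, which are joined into one cycle by an additional arc.

\begin{lem}\label{lem:twist}
Let $X$ be a cyclic model of period $q$. Let $x\in X$, $1\le m\le q$ and $x'=\sigma^{m-1}x$, and let $\gamma$ be a letter. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\sigma x'$ immediately precedes $x$, and $\gamma=\ell(x')$;
\item $\gamma$ is not a label of $X$, the point $x'$ is the last one with label $<_t\gamma$, and $x$ is the first one with bottom label $>_b\gamma$.
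\end{enumerate}
Then for every $k\ge1$ there is a cyclic model $X_k$ of period $kq+m$, in which one point has label $\gamma$ and the other points repeat the label of each point of $X$ either $k$ or $k+1$ times. Every spacing of $X_k$ is congruent modulo $kq+m$ to a non-zero integer of absolute value less than $2q$.
\end{lem}

\begin{proof}
Let $X_k=\{0,\dots,kq+m-1\}$, with the cycle $\sigma_k$ which adds $1$ modulo $kq+m$. Write its elements as $\tau=jq+i$ with $0\le i<q$. We order them by comparing first the points $\sigma^ix\in X$ and then the integers $j$. Thus each point of $X$ is replaced by a block of consecutive points. We give $\tau$ the label $\ell(\sigma^ix)$, except that $g=kq+m-1$ gets the label $\gamma$.

The point $g$ is the last one in the block of $x'$, and $\sigma_kg=0$ is the first one in the block of $x$. Away from $g$, the map $\sigma_k$ sends the block of each $y\in X$ increasingly into the block of $\sigma y$. Hence (M1)--(M3) are inherited from $X$ for all pairs of points not involving $g$.

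In case (b), the letter $\gamma$ is used once, and it is inserted at the correct place in both orders. In case (a), the point $g$ immediately follows a point $g'$ of its block, which has the same label. Moreover $\sigma_kg'$ is the last point of the block of $\sigma x'$, so $\sigma_kg$ immediately follows it. In both cases (M1)--(M3) hold.

Consecutive points of a block differ by $q$. The first point of a block lies in $[0,q-1]$, and the last point of a block is congruent to an integer in $[-q,-1]$. This proves the claim on spacings.
\end{proof}

Note that $\lambda^{X_k}\to\lambda^X$ as $k\to\infty$.

\subsubsection{Prime periods}
We now use Dirichlet's theorem on primes in arithmetic progressions.

\begin{lem}\label{lem:prime}
Let $E$ be a finite connected set with $|E|\ge2$, and let $\zeta\in\cD$ be supported in $E$. Let $\alpha\notin E$, and suppose that some $\omega'\in E$ satisfies $\omega'<_t\alpha$ and $\alpha<_b\omega'$. Then there are cyclic models $X$ of arbitrarily large prime period, with $\lambda^X$ arbitrarily close to $\zeta$, whose set of labels is $E\cup\{\alpha\}$ and in which $\alpha$ is used once.
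\end{lem}

\begin{proof}
\textbf{Closing an orbit.} We may assume that $\zeta$ is typical with support $E$. Let $T=T_{(\Pi,\zeta)}$ and choose $x$ with an infinite, equidistributed forward orbit. For infinitely many $n$, the point $T^nx$ is closer to $x$ than all $T^ix$ with $0<i<n$. Let $X=\{x,\dots,T^{n-1}x\}$, labelled by the top intervals. Put $\sigma=T$ on $X$, except that $\sigma(T^{n-1}x)=x$. Replacing $T^nx$ by $x$ does not change the order of the images, so $X$ is a cyclic model.

For large $n$, the vector $\lambda^X$ is close to $\zeta$ and each letter of $E$ is used at least twice. Twists of type (a) with large $k$ preserve both properties.

\textbf{Making the period prime.} Let $q$ be the period, and choose a spacing $m$ for which $e=\gcd(m,q)$ is smallest. Apply Lemma \ref{lem:twist}(a) with this $m$. By Dirichlet's theorem there are arbitrarily large $k$ with $kq+m=eP$, where $P>2q$ is prime. If $e=1$, the new period is prime.

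If $e>1$, note that no spacing of $X_k$ is divisible by $P$. So the greatest common divisor of a spacing with $eP$ always divides $e$. It is not always equal to $e$, since the period and the spacings have no common divisor. Thus the value of $e$ for $X_k$ is smaller than for $X$. After finitely many twists we obtain a model of prime period, which we again call $q$.

\textbf{Inserting $\alpha$.} Because of the letter $\omega'$, the points $x,x'$ of Lemma \ref{lem:twist}(b) exist for $\gamma=\alpha$. We claim that $m\ne q$. Otherwise $x=\sigma x'$. Then $x'$ is the last point with label $\ell(x')$, while its image is the first point with bottom label $\ell(x')$. By (M3) this letter is used only once, a contradiction. So $m$ is coprime to $q$, and $kq+m$ is prime for infinitely many $k$.
\end{proof}

\subsection{Concatenating two towers}
We first put a long alternation in a fixed position relative to a bounded set of letters.

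\begin{defs}
A \textit{configuration of length $n$} consists of a finite connected set $E$ and a top alternation $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ disjoint from $E$, such that
\begin{enumerate}[label=(\roman*)]
\item no letter of $E$ lies between $\alpha_1$ and $\beta_n$ for $<_t$;
\item each of the sequences $(\alpha_r)$ and $(\beta_r)$ is monotone for $<_b$, and no letter of $E$ lies between two of its terms for $<_b$;
\item there are $\omega,\omega'\in E$ with $\alpha_1<_b\omega<_b\beta_1$, $\omega'<_t\alpha_1$ and $\alpha_1<_b\omega'$.
\end{enumerate}
\end{defs}

\begin{lem}\label{lem:config}
Suppose that $\Pi$ has finite diameter $D$ and contains arbitrarily long top alternations. For every non-empty finite connected set $F$, there are arbitrarily long configurations with $F\subset E$ and $|E|\le|F|+2D$.
\end{lem}

\begin{proof}
Start from a very long top alternation. Applying the Erd\H{o}s--Szekeres theorem twice, we may assume that $(\alpha_r)$ and $(\beta_r)$ are monotone for $<_b$. Let $\omega$ be the $<_b$-greatest of the $\alpha_r$ and let $\omega'=\beta_1$. Let $E$ be the union of $F$ with shortest paths from $F$ to $\omega$ and to $\omega'$.

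Discard the indices $r$ for which $\alpha_r$ or $\beta_r$ lies in $E$. The set $E$ cuts each order into at most $|E|+1$ gaps. By the pigeonhole principle, there is a large set of remaining indices on which the top and bottom gaps containing $\alpha_r$ and $\beta_r$ do not depend on $r$. The two top gaps coincide, since the letters alternate. After renumbering, these indices form a configuration.
\end{proof}

Consider a configuration of length $n$, and a cyclic model $X$ of period $q$ whose set of labels is $E\cup\{\alpha_1\}$, with $\alpha_1$ used once. Write $X=\{x_1,\dots,x_q\}$, where $\ell(x_q)=\alpha_1$ and $x_i=\sigma^ix_q$. Let $x_s$ be the last point whose bottom label is $<_b\beta_1$. The bottom label of $x_1$ is $\alpha_1$, and $\alpha_1<_b\omega<_b\beta_1$. Hence $s$ exists and $s\ne1$. We set
\begin{equation}\label{eq:p}
p=q-s+1,\qquad\text{so that}\qquad 1\le p<q .
\end{equation}

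A cyclic word $W\colon\Z/M\Z\to\{A,B\}$ is \textit{primitive} if no nontrivial shift fixes it. To such a word we associate the set
\[
Y=\{(j,i)\mid W_j=A,\ 1\le i\le q\}\ \cup\ \{(j,i)\mid W_j=B,\ s\le i\le q\}.
\]
We think of it as a cyclic sequence of towers, indexed by $j$, of heights $q$ and $p$. Let $\sigma_Y$ send $(j,i)$ to $(j,i+1)$ for $i<q$, and $(j,q)$ to the first point of tower $j+1$.

\begin{lem}\label{lem:concat}
If $W$ is primitive and $M\le n$, then $(Y,\sigma_Y)$ carries the structure of a cyclic model in which $(j,i)<(j',i')$ whenever $x_i<x_{i'}$, and $(j,i)$ has label $\ell(x_i)$ for $i<q$.
\end{lem}

\begin{proof}
\textbf{Sorting the towers.} We use a signed version of the lexicographic sorting behind the Gessel--Reutenauer bijection and the Burrows--Wheeler transform (see \cite{GR,FZ}). Let $\varepsilon_A=1$ if $(\alpha_r)$ is increasing for $<_b$, and $\varepsilon_A=-1$ otherwise. Define $\varepsilon_B$ in the same way from $(\beta_r)$. Put $\kappa(A)=-1$ and $\kappa(B)=1$. To $j\in\Z/M\Z$ we associate the sequence
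\[
\big(\kappa(W_j),\ \varepsilon_{W_j}\kappa(W_{j-1}),\ \varepsilon_{W_j}\varepsilon_{W_{j-1}}\kappa(W_{j-2}),\ \dots\big).
\]
These sequences are distinct because $W$ is primitive. Comparing them lexicographically gives a total order $\prec$ on $\Z/M\Z$ such that
\begin{enumerate}[label=(P\arabic*)]
\item the indices with $W_j=A$ precede those with $W_j=B$;
\item on the indices with $W_j=A$, the map $j\mapsto j-1$ is increasing if $\varepsilon_A=1$ and decreasing if $\varepsilon_A=-1$, and likewise for $B$.
\end{enumerate}
Let $r(j)\in\{1,\dots,M\}$ be the rank of $j$ for $\prec$.

\textbf{Order and labels.} We call \textit{level $i$} the set of points of $Y$ with second coordinate $i$. We order the levels as the points $x_i$, and each level by $\prec$. For $i<q$, level $i$ gets the label $\ell(x_i)$. The point $(j,q)$ gets the label $\alpha_{r(j)}$ if $W_{j+1}=A$, and the label $\beta_{r(j)}$ if $W_{j+1}=B$.

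\textbf{Verification.} The labels on level $q$ increase for $<_t$ and lie in the same gap of $E$ as $\alpha_1$. This gives (M1). The labels on level $q$ are used once each, and on the other levels $\sigma_Y$ preserves $j$. So (M3) follows from (M3) for $X$.

It remains to read the bottom labels. If $i\notin\{1,s\}$, level $i$ is the image of level $i-1$ and has bottom label $\ell(x_{i-1})$. Level $1$ consists of the first points of the $A$-towers. Their bottom labels $\alpha_{r(j-1)}$ increase for $<_b$ by (P2). By (P1), level $s$ consists of the image of level $s-1$, followed by the first points of the $B$-towers. The bottom labels $\beta_{r(j-1)}$ of the latter increase by (P2).

Thus the bottom labels of $Y$ arise from those of $X$ by repeating the letters of $E$, replacing $\alpha_1$ by an increasing run of letters $\alpha_r$, and inserting an increasing run of letters $\beta_r$ after $x_s$. By the choice of $s$ and condition (ii) of a configuration, (M2) holds.
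\end{proof}

\section{Comparison with generic automorphisms}

We treat the two cases of Theorem C in turn. We end with an example of infinite diameter.

\subsection{Unbounded alternations}
An automorphism close to a cycle of period $q$ follows this cycle most of the time, with rare changes of phase. We reproduce these changes with towers of height $p$.

\begin{prop}\label{prop:dense}
Suppose that $\Pi$ has finite diameter and contains arbitrarily long top alternations. For every non-empty open set $U\subset\cD$ and every $\epsilon>0$, the set
\[
\{\,S\,T_{(\Pi,\lambda)}S^{-1}\mid\lambda\in U,\ S\in\Aut,\ d(S,\id)<\epsilon\,\}
\]
is dense in some non-empty open subset of $\Aut$.
\end{prop}

\begin{proof}
\textbf{Choice of the model.} Choose $\zeta\in U$ supported in a finite connected set $F$ with $|F|\ge2$. Choose $0<\rho<1/2$ such that $U$ contains every $\lambda\in\cD$ with $\lambda\ge(1-2\rho)\zeta$ coordinatewise.

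In Lemma \ref{lem:config} the size of $E$ is bounded. We can therefore find arbitrarily long configurations which all induce the same pair of orders on $E\cup\{\alpha_1,\beta_1\}$, up to a relabelling which fixes $F$ and respects $\alpha_1$ and $\beta_1$. Apply Lemma \ref{lem:prime} to one of them, with $\alpha=\alpha_1$. We obtain a model $X$ of odd prime period $q>2/\epsilon$ with $\lambda^X\ge(1-\rho)\zeta$. After relabelling, $X$ serves for all these configurations, with the same $p$ in \eqref{eq:p}. So Lemma \ref{lem:concat} applies to primitive words of any length. Note that $p$ and $q$ are coprime.

Fix $0<\eta<\min(\rho,\epsilon/4)$, and put $\delta=\eta/(6q^3)$ and $J_i=J(x_i)$. The set
\[
\mathcal W=\Big\{R\in\Aut\ \Big|\ \Leb\Big(\bigcap_{i=1}^qR^{-i}J_i\Big)>\frac1q-\delta\Big\}
\]
is open and contains $T_{(\Pi,\lambda^X)}$. Let $R\in\mathcal W$ permute cyclically the $N$ dyadic intervals of length $1/N$, where $N$ is a large power of two. By Theorem \ref{thm:halmos}, it suffices to show that every such $R$ belongs to the set in the statement. We denote the dyadic intervals by $Q_\tau$, $\tau\in\Z/N\Z$, so that $RQ_\tau=Q_{\tau+1}$.

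\textbf{Tiling the cycle of $R$.} Call an arc $\{\tau+1,\dots,\tau+q\}$ \textit{good} if $Q_{\tau+i}\subset J_i$ for $1\le i\le q$. Good arcs are pairwise disjoint, since the $J_i$ are. Fewer than $q$ dyadic intervals straddle an endpoint of some $J_i$, and each of them affects at most $q$ arcs. As $R\in\mathcal W$, there are thus at least $(1/q-\delta)N-q^2$ good arcs.

Let $Z$ consist of $0$ and of the points lying in no good arc, so that $|Z|\le q\delta N+q^3+1$. Discard the good arcs which meet $Z+\{0,\dots,2q^2\}$ and keep the others. For large $N$, the complement of the kept arcs has at most
\[
(2q^2+2q+1)|Z|\le3q^2|Z|\le\eta N
\]
points. It is non-empty, and each of its maximal arcs has length $L>2q^2$.

Since $p<q$ are coprime, such an $L$ can be written as $L=uq+vp$ with integers $u\ge0$ and $0\le v<q$, and also with $u\ge0$ and $v$ replaced by $v+q$. We can therefore complete the kept arcs to a tiling of $\Z/N\Z$ by $n_A$ arcs of length $q$ and $n_B$ arcs of length $p$. Since $q$ is odd, we can arrange that $n_B$ is odd. We have
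\begin{equation}\label{eq:nA}
qn_A\ge(1-\eta)N .
\end{equation}
Let $W$ be the cyclic word which lists the tiles, with $A$ for length $q$ and $B$ for length $p$. If $W$ were a $k$-th power, then $k$ would divide both $n_B$ and $N$. Hence $W$ is primitive.

\textbf{The conjugacy.} Let $Y$ be the model of Lemma \ref{lem:concat} for $W$, and let $\lambda=\lambda^Y$. By \eqref{eq:nA}, we have $\lambda_\gamma\ge(1-\eta)\lambda^X_\gamma$ for $\gamma\in F$. Hence $\lambda\in U$.

Matching towers with tiles gives a bijection $\tau\colon Y\to\Z/N\Z$ with $\tau(\sigma_Yy)=\tau(y)+1$. Let $S$ translate each $J(y)$ onto $Q_{\tau(y)}$. Then $S\,T_{(\Pi,\lambda)}S^{-1}=R$.

Every level of $Y$ has at least $n_A$ points. If $x_i$ is the $r$-th point of $X$ and $y$ lies on level $i$, then at least $(r-1)n_A$ points precede $y$ and at least $(q-r)n_A$ points follow it. By \eqref{eq:nA}, the interval $J(y)$ lies in the $\eta$-neighbourhood of $J_i$. If the tower of $y$ corresponds to a kept arc, we also have $Q_{\tau(y)}\subset J_i$. So $|Sx-x|\le1/q+\eta$ outside a set of measure at most $\eta$, and $d(S,\id)\le1/q+2\eta<\epsilon$.
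\end{proof}

\subsection{Bounded alternations}
For $C\in\N$, let $\cK_C$ be the set of $R\in\Aut$ such that, for every $y$, each of the sets $R^{-1}[0,y]$ and $R[0,y]$ is a union of at most $C$ intervals, up to a null set. We denote by $\xi_k$ the partition into dyadic intervals of length $2^{-k}$.

\begin{lem}\label{lem:KC}
The set $\cK_C$ is compact, and all its elements have zero entropy. If $\Pi$ has no alternation of length greater than $n$, then $T_{(\Pi,\lambda)}\in\cK_{n+2}$ for all $\lambda\in\cD$.
\end{lem}

\begin{proof}
\textbf{Compactness.} The unions of at most $C$ intervals form a compact subset of the measure algebra. Any sequence in $\cK_C$ thus has a subsequence $(R_k)$ along which $R_k^{\pm1}[0,y]$ converge for all rational $y$, and hence for all $y$. Since
\[
d(R,R')=\int_0^1\Leb\big(R^{-1}[0,y]\,\triangle\,R'^{-1}[0,y]\big)\,dy,
\]
this subsequence is Cauchy for the complete metric on $\Aut$. Its limit lies in $\cK_C$.

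\textbf{Entropy.} The union of the sets $\cK_C$ is a group, and $h(R^m)=mh(R)$. It therefore suffices to prove that $h(R)\le\log3$ for every $C$ and every $R\in\cK_C$.

By the coarea formula, $R$ and $R^{-1}$ have representatives of bounded variation, which are differentiable almost everywhere. At a point $x$ of differentiability, $R$ maps $[x-r,x+r]$ into an interval of length $2r(|R'(x)|+o(1))$. As $R$ preserves measure, $|R'(x)|\ge1$. The same holds for $R^{-1}$, so the chain rule gives $|R'|=1$ almost everywhere.

Let $o_k(x)$ be the oscillation of $R$ on the atom of $\xi_k$ containing $x$. The image of this atom meets at most $2+2^ko_k(x)$ atoms. Hence
\[
h(R,\xi_k)\le H(R^{-1}\xi_k\mid\xi_k)\le\int_0^1\log(2+2^ko_k).
\]
We have $\limsup_k2^ko_k\le1$ almost everywhere. Moreover $\int2^ko_k$ is bounded by the variation of $R$, so the integrands above are uniformly integrable. Letting $k\to\infty$ gives $h(R)\le\log3$.

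\textbf{The IETs.} By continuity we may assume that $\lambda$ has finite support. Then $T^{-1}[0,y]$ consists of the top intervals of a $<_b$-initial segment $L$ of $\supp\lambda$, and of at most one more interval. Suppose that $L$ forms $m$ maximal runs in the top order of $\supp\lambda$. Choosing a letter in each of the first $m-1$ runs, and a letter between it and the next run, gives a top alternation of length $m-1$. So $m\le n+1$. The argument for $T[0,y]$ is symmetric.
\end{proof}

Recall that two automorphisms are \textit{disjoint} if the product measure is their only joining. The next lemma is a variant of \cite[Theorem 3.2]{Ry}, which concerns isomorphism. For a single transformation, the $G_\delta$ argument is due to del Junco \cite{dJ}.

\begin{lem}\label{lem:disjoint}
Let $\cK\subset\Aut$ be a compact set of automorphisms of zero entropy. The automorphisms which are disjoint from every element of $\cK$ form a dense $G_\delta$ set.
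\end{lem}

\begin{proof}
Let $\mathcal C$ be the compact metrizable space of probability measures on $[0,1]^2$ with Lebesgue marginals. For continuous $f$ and $g$, the integral $\int f(Sx)g(Ry)\,d\nu(x,y)$ is continuous in $(S,R,\nu)\in\Aut\times\cK\times\mathcal C$. Indeed, $f\circ S$ and $g\circ R$ vary continuously in $L^2$, and the Cauchy--Schwarz bound is uniform in $\nu$. So the set of triples for which $\nu$ is $(S\times R)$-invariant is closed.

The complement of the product measure in $\mathcal C$ is $\sigma$-compact, and projections along compact spaces are closed maps. Hence the automorphisms $S$ which fail to be disjoint from some $R\in\cK$ form an $F_\sigma$ set. A Bernoulli shift is disjoint from every automorphism of zero entropy \cite{Fu}, and its conjugates are dense by Theorem \ref{thm:halmos}.
\end{proof}

\subsection{Proof of Theorem C}
Part (ii) follows from Lemmas \ref{lem:KC} and \ref{lem:disjoint}.

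For part (i), note that exchanging the two orders replaces $T$ by $T^{-1}$, and that inversion is a homeomorphism of $\Aut$ commuting with conjugation. We may thus assume that $\Pi$ contains arbitrarily long top alternations. Consider the continuous map
\[
\Phi\colon\cD\times\Aut\to\Aut,\qquad\Phi(\lambda,S)=S\,T_{(\Pi,\lambda)}S^{-1}.
\]
Every non-empty open set contains a set of the form $U\times\{S_0S\mid d(S,\id)<\epsilon\}$. By Proposition \ref{prop:dense}, its image is somewhere dense. Hence the preimage of a closed nowhere dense set is nowhere dense, and the preimage of a meagre set is meagre.

Let $\mathcal P$ be conjugacy-invariant and let $\Lambda=\{\lambda\in\cD\mid T_{(\Pi,\lambda)}\in\mathcal P\}$. Then $\Phi^{-1}(\mathcal P)=\Lambda\times\Aut$. By the Kuratowski--Ulam theorem \cite[Section 8.K]{Kec}, the set $\Lambda$ is meagre if $\mathcal P$ is meagre. Passing to complements, $\Lambda$ is residual if $\mathcal P$ is residual. If $\mathcal P$ has the Baire property, one of these two cases occurs. As $\Delta$ is residual in $\cD$, this proves the equivalence.

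Finally, let $U\subset\cD$ be open and non-empty. The set $\mathcal P_U=\Phi((U\cap\cG)\times\Aut)$ is conjugacy-invariant and analytic, so it has the Baire property. The corresponding set $\Lambda$ contains $U\cap\cG$ and is not meagre. Hence $\mathcal P_U$ is residual. Intersecting over a countable base of open sets $U$ gives the last assertion of (i). \qed

\subsection{An example of infinite diameter}\label{sec:example}
For a sequence of integers $L(j)\to\infty$, consider the isomorphism invariant
\[
h_L(R)=\sup_\xi h_L(R,\xi),\qquad
h_L(R,\xi)=\limsup_{j\to\infty}\frac1{L(j)}H\Big(\bigvee_{i=1}^{L(j)}R^{-ij}\xi\Big),
\]
where $\xi$ ranges over finite partitions. By \cite[Theorem 3.1]{Ry}, a generic automorphism satisfies $h_L=\infty$.

\begin{prop}
There is an irreducible permutation $\Pi$ with arbitrarily long alternations such that a generic automorphism is isomorphic to no $T_{(\Pi,\lambda)}$.
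\end{prop}

\begin{proof}
For $R\in\cK_{2j+5}$, the quantity $\frac1LH(\bigvee_{i=1}^LR^{-ij}\xi_j)$ is continuous in $R$ and decreases to zero as $L\to\infty$. By Lemma \ref{lem:KC} and Dini's theorem, there is $L(j)\ge j$ for which it is at most $1/j$ on all of $\cK_{2j+5}$. Choose positive integers $d_j$ with $d_{j+1}>d_j+4jL(j)$.

Start with the usual order on top and the order $2,4,1,6,3,8,5,\dots$ at the bottom. The crossing graph is the path $2,1,4,3,6,5,\dots$, and the two positions of a letter differ by at most two. For each $j$, replace the letter $d_j$ by a block of $2j$ letters which is convex in both orders and forms an alternation. We regard the other letters as blocks of size one. The resulting permutation $\Pi$ is irreducible.

Let $T=T_{(\Pi,\lambda)}$, and let $R_j$ be the IET obtained by translating each of the blocks $d_{j+1},d_{j+2},\dots$ as a whole. The set $R_j^{\pm1}[0,y]$ consists of complete blocks, which form at most five intervals, and of at most $2j$ intervals in one further block. So $R_j\in\cK_{2j+5}$.

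One application of $T$ increases the index of the top block containing a point by at most four. Hence $T^i=R_j^i$ for $0\le i\le jL(j)$, almost everywhere on the union $Y_j$ of the top blocks of index at most $d_j$. For $j\ge k$ this gives
\[
\frac1{L(j)}H\Big(\bigvee_{i=1}^{L(j)}T^{-ij}\xi_k\Big)\le\frac1j+\frac{\log2}{L(j)}+\big(1-\Leb(Y_j)\big)\,k\log2 .
\]
Since $\Leb(Y_j)\to1$, we obtain $h_L(T,\xi_k)=0$ for every $k$. The inequality $h_L(T,\xi)\le h_L(T,\xi_k)+H(\xi\mid\xi_k)$ then yields $h_L(T)=0$ for every $\lambda$.
\end{proof}

\begin{thebibliography}{AOW85}

\bibitem[AOW85]{AOW} P. Arnoux, D. S. Ornstein and B. Weiss, Cutting and stacking, interval exchanges and geometric models, \textit{Israel J. Math.} 50 (1985), 160--168.

\bibitem[AF07]{AF} A. Avila and G. Forni, Weak mixing for interval exchange transformations and translation flows, \textit{Ann. of Math.} 165 (2007), 637--664.

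\bibitem[CD18]{CD} J. Chaika and D. Davis, The typical measure preserving transformation is not an interval exchange transformation, arXiv:1812.10425.

\bibitem[DHV24]{DHV} V. Delecroix, P. Hubert and F. Valdez, \textit{Infinite translation surfaces in the wild}, arXiv:2403.05424.

\bibitem[FZ13]{FZ} S. Ferenczi and L. Q. Zamboni, Clustering words and interval exchanges, \textit{J. Integer Seq.} 16 (2013), Article 13.2.1.

\bibitem[FS26]{FS} C. Fougeron and S. Schmidhuber, Rauzy-Veech induction for infinite-type interval exchange transformations, arXiv:2606.30629.

\bibitem[Fur67]{Fu} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \textit{Math. Systems Theory} 1 (1967), 1--49.

\bibitem[GR93]{GR} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, \textit{J. Combin. Theory Ser. A} 64 (1993), 189--215.

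\bibitem[GK98]{GK} E. Glasner and J. L. King, A zero-one law for dynamical properties, \textit{Contemp. Math.} 215 (1998), 231--242.

\bibitem[Hal56]{Ha} P. R. Halmos, \textit{Lectures on ergodic theory}, Mathematical Society of Japan, 1956.

\bibitem[HV06]{HV} S. Huczynska and V. Vatter, Grid classes and the Fibonacci dichotomy for restricted permutations, \textit{Electron. J. Combin.} 13 (2006), R54.

\bibitem[Jun81]{dJ} A. del Junco, Disjointness of measure-preserving transformations, minimal self-joinings and category, in \textit{Ergodic theory and dynamical systems I}, Progr. Math. 10, Birkh\"auser, 1981, 81--89.

\bibitem[Kea75]{Ke} M. Keane, Interval exchange transformations, \textit{Math. Z.} 141 (1975), 25--31.

\bibitem[KR80]{KR} M. Keane and G. Rauzy, Stricte ergodicit\'e des \'echanges d'intervalles, \textit{Math. Z.} 174 (1980), 203--212.

\bibitem[Kec95]{Kec} A. S. Kechris, \textit{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

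\bibitem[Kin00]{Ki} J. L. King, The generic transformation has roots of all orders, \textit{Colloq. Math.} 84/85 (2000), 521--547.

\bibitem[MT19]{MT} A. M\'alaga Sabogal and S. Troubetzkoy, Unique ergodicity for infinite area translation surfaces, arXiv:1908.04019.

\bibitem[Mas82]{Ma} H. Masur, Interval exchange transformations and measured foliations, \textit{Ann. of Math.} 115 (1982), 169--200.

\bibitem[RS03]{RS} T. de la Rue and J. de Sam Lazaro, Une transformation g\'en\'erique peut \^etre ins\'er\'ee dans un flot, \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 121--134.

\bibitem[Ryz21]{Ry} V. V. Ryzhikov, Compact families and typical entropy invariants of measure-preserving actions, arXiv:2102.06187.

\bibitem[Vee82]{Ve82} W. A. Veech, Gauss measures for transformations on the space of interval exchange maps, \textit{Ann. of Math.} 115 (1982), 201--242.

\bibitem[Vee84]{Ve84} W. A. Veech, The metric theory of interval exchange transformations I. Generic spectral properties, \textit{Amer. J. Math.} 106 (1984), 1331--1359.

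\end{thebibliography}

\end{document}
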